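\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\Sym}{\operatorname{S}}
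\newcommand{\ST}{\operatorname{ST}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\rdim}{\operatorname{rdim}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}

\title[Pseudo-reflection groups in arbitrary characteristic]
{Essential dimension of pseudo-reflection groups in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duncan and Reichstein found a formula for the essential dimension at a prime
$p$ of a finite pseudo-reflection group whose order is invertible in the base
field. We prove this formula for every finite pseudo-reflection group over
every field of characteristic $\ne p$, without using any classification.
We then compute the absolute essential dimension of all irreducible
pseudo-reflection groups other than the symmetric groups and two families of
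classical groups in characteristic $2$. One ingredient is a lower bound on the
essential dimension of an arbitrary finite group in characteristic $\ell$, in
terms of the homology of its poset of $\ell$-subgroups.
\end{abstract}

\maketitle

\section{Introduction}

Fix a base field $k$ of characteristic $\ell \geqslant 0$, a finite group $G$,
and a faithful representation $V$ of $G$ over $k$. A \emph{compression} of $V$
is a dominant $G$-equivariant rational map $V \dashrightarrow Y$ to a variety
on which $G$ acts faithfully. The least possible value of $\dim(Y)$ does not
depend on $V$. It is called the \emph{essential dimension} of $G$ and is
written $\ed_k(G)$ or $\ed(G)$; see~\cite{BR}. If $V$ may first be replaced by
an equivariant cover of degree prime to $p$, one obtains the \emph{essential
dimension at the prime $p$}, written $\ed(G;p)$. Thus
$\ed(G;p) \leqslant \ed(G) \leqslant \dim(V)$. Neither number increases when $k$
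is enlarged.

Suppose $p \ne \ell$. Let $\zeta_p \in \bar k$ be a primitive $p$th root of
unity and $P$ be a Sylow $p$-subgroup of $G$. By a theorem of N.~A.~Karpenko
and A.~S.~Merkurjev~\cite{KM} (see also~\cite[(1.1)]{DR}),
\begin{equation} \label{e.km}
\ed_k(G;p) = \rdim_{k(\zeta_p)}(P) \, ,
\end{equation}
where $\rdim$ stands for the least dimension of a faithful representation over
the indicated field. The prime $p = \ell$ was settled by Z.~Reichstein and
A.~Vistoli~\cite{RV}: $\ed(G;\ell)$ is $1$ if $\ell$ divides $|G|$, and $0$
otherwise.

We call $s \in \GL(V)$ a \emph{pseudo-reflection} if $s-1$ has rank one; in
particular, transvections are allowed. For a finite group $G \subset \GL(V)$
and a prime $p \ne \ell$, put
\[ a(p) = a_G(p) := \max_{g \in G} \, \dim V(g,\zeta_p) \, , \]
where $V(g,\zeta_p)$ is the $\zeta_p$-eigenspace of $g$ on $V \otimes \bar k$.
Extending computations of M.~MacDonald~\cite{Mac} for Weyl groups, A.~Duncan
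and Z.~Reichstein proved that $\ed(G;p) = a(p)$ if $G$ is generated by
pseudo-reflections and \emph{$\ell$ does not divide $|G|$}
\cite[Theorem 1.1]{DR}. Under the same assumptions they found $\ed(G)$ for all
irreducible $G$ except the symmetric groups \cite[Theorem 1.3]{DR}.

When $\ell$ divides $|G|$ there are many more pseudo-reflection groups, among
them the finite linear, unitary, symplectic and orthogonal groups. The tools
used in~\cite{DR} are then unavailable: $V$ need not be completely reducible,
$k[V]^G$ need not be a polynomial ring, and stabilizers need not be generated
by pseudo-reflections; see~\cite{KeM,Broer}. In a recent survey
I.~Dolgachev~\cite{Dol} points out that the essential dimension of these
``wild'' groups is known to him in only a few cases.

Our first theorem removes the assumption on $|G|$. Let $n = \dim(V)$.
V.~Kac and D.~Peterson~\cite{KP} attached to every pseudo-reflection group
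positive integers $d_1, \dots, d_n$, which we call its \emph{generalized
degrees}. They are defined over $\bar k$ in Section~\ref{sect.gen}. If $\ell$
does not divide $|G|$, they are the degrees of the fundamental invariants.

\begin{thm} \label{thm.local}
Let $k$ be an arbitrary field and $G \subset \GL(V)$ be a finite group
generated by pseudo-reflections. Then for every prime $p \ne \ell$,
\[ \ed(G;p) = a(p) = |\{ i \mid \text{$p$ divides $d_i$} \}| \, . \]
\end{thm}

The proof in~\cite{DR} ends with an inspection of the Shephard--Todd list.
The proof given here, in Sections~\ref{sect.gen}--\ref{sect.conclusion}, uses no
classification, so it is new in characteristic zero as well. In that case the
second equality is due to T.~A.~Springer~\cite{Spr}.

\begin{example}
Let $G = \Sp_{2m}(q)$ act on $k^{2m}$, where $q$ is odd and $\bbF_q \subset k$.
For $m \geqslant 2$ the ring of invariants is not polynomial~\cite{KeM}. Since
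$-1 \in G$, we have $a(2) = 2m$. If $p \ne \ell$ is odd and $e$ is the order of
$q$ modulo $p$, then $a(p) = \lfloor 2m/\operatorname{lcm}(2,e) \rfloor$.
For $\Sp_8(3)$ in characteristic $3$, Theorem~\ref{thm.local} and~\cite{RV}
give the following values at the prime divisors of $|G|$.

\medskip
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$p$ & $2$ & $3$ & $5$ & $7$ & $13$ & $41$ \\
\hline
$\ed(\Sp_8(3);p)$ & $\ 8\ $ & $\ 1\ $ & $\ 2\ $ & $\ 1\ $ & $\ 1\ $ & $\ 1\ $ \\
\hline
\end{tabular}
\end{center}

\medskip \noindent
For classical groups and odd $p$, such values have also been computed from the
Sylow subgroups, one family at a time, by H.~Knight~\cite{Knight}.
\end{example}

We turn to the absolute essential dimension. Below, a classical group over
$\bbF_q$ always acts in its natural representation, and $q$ is a power of
$\ell$.

\begin{thm} \label{thm.absolute}
Let $k$ be an arbitrary field and $G \subset \GL(V)$ be a finite irreducible
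group generated by pseudo-reflections, with $n = \dim(V)$. Assume that $G$ is
not isomorphic to a symmetric group. If $\ell = 2$, assume also that $G$ is not
$\Sp_n(q)$ with $n \geqslant 4$ or $\Orth_n^{\pm}(q)$ with $n \geqslant 6$. Then

\smallskip
(a) $\ed(G) = n$, if $G$ has non-trivial centre,

\smallskip
(b) $\ed(G) = n-2$, if $n = 6$, $\ell \ne 2,3$ and $G = W({\bf E_6})$, or if
$n = 4$, $\ell = 2$ and $G = \Orth_4^{\pm}(q)$,

\smallskip
(c) $\ed(G) = n-1$ for all remaining $G$.
\end{thm}

In characteristic $\ne 2$ this leaves only the symmetric groups, whose
essential dimension we do not determine; see~\cite{BR,ER}. For the two families
excluded in characteristic $2$ we obtain only the bounds of
Proposition~\ref{prop.even}.

For every group in \cite[Theorem 1.3]{DR}, one has $\ed(G) = \ed(G;p)$ for some
$p$. This is no longer so in Theorem~\ref{thm.absolute}. In characteristic $2$
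and for $n \geqslant 3$ we will see that
\[ \max_p \, \ed(\SL_n(2);p) \leqslant n/2 < n-1 = \ed(\SL_n(2)) \, . \]
The lower bound comes from our last theorem, which applies to all finite
groups. Write $\calS_\ell(G)$ for the poset of non-trivial $\ell$-subgroups of
$G$, and $|\calS_\ell(G)|$ for the simplicial complex of its chains.

\begin{thm} \label{thm.poset}
Let $G$ be a finite group and $k$ be a field of characteristic $\ell > 0$.
If $\widetilde H_i(|\calS_\ell(G)|; \Lambda) \ne 0$ for some $i \geqslant 0$ and
some abelian group $\Lambda$, then $\ed_k(G) \geqslant i+1$.
\end{thm}

The idea of comparing $\calS_\ell(G)$ with the locus where an action fails to
be free goes back to K.~S.~Brown~\cite{Brown} and D.~Quillen~\cite{Quillen}.
To make the comparison across a rational map, we use norms and the absolute
values they induce, in the manner of O.~Goldman and N.~Iwahori~\cite{GI} and
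V.~Berkovich~\cite{Ber}. Resolution of singularities is not needed.

\section{Generalized invariants} \label{sect.gen}

In this section $k$ is algebraically closed and $G \subset \GL(V)$ is a finite,
possibly trivial, group generated by pseudo-reflections. Let $A = k[V]$ and let
$\fm \subset A$ be the ideal of the origin. For a subgroup $H \subset G$, let
$H^{\circ}$ be the normal subgroup of $H$ generated by the pseudo-reflections
in $H$. We write $\nu_p$ for the $p$-adic valuation.

For each pseudo-reflection $s \in G$ choose a linear form $\alpha_s$ with
kernel $V^s$. If $f \in A$, then $f - sf$ vanishes on $V^s$. Hence
$\partial_s f := (f - sf)/\alpha_s$ defines an operator of degree $-1$ on $A$,
and
\begin{equation} \label{e.leibniz}
\partial_s(hf) = \partial_s(h) f + s(h) \partial_s(f) \, .
\end{equation}
Call an ideal of $A$ \emph{stable} if every $\partial_s$ preserves it. Since
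$s = 1 - \alpha_s \partial_s$, a stable ideal is preserved by $G$. Sums and
products of stable ideals are stable. In particular, there is a largest stable
homogeneous ideal $I \subset \fm$. This is the \emph{ideal of generalized
invariants} of~\cite{KP}; see also~\cite{NNS}. It contains the homogeneous
invariants of positive degree, since these generate a stable ideal. Therefore
\[ \delta(G) := \dim_k (A/I) < \infty \, . \]

\begin{lem} \label{lem.stable}
(a) Let $J \subsetneq J'$ be stable homogeneous ideals with no stable
homogeneous ideal strictly between them. Then $J'/J \simeq A/I$ as an
$A$-module.

\smallskip
(b) $\delta(G)$ divides $\dim_k(A/J)$ for every stable ideal $J$ of finite
codimension, homogeneous or not.

\smallskip
(c) If $x \in V$ has stabilizer $G_x$, then $\delta(G)$ divides
$[G:G_x] \, \delta(G_x^{\circ})$.
\end{lem}

\begin{proof}
(a) Take a homogeneous $f \in J' \setminus J$ of least degree. Then
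$\partial_s f \in J$ for all $s$. By~\eqref{e.leibniz} the homogeneous ideals
$J + Af$, $J + If$ and $(J:f)$ are stable. The first must equal $J'$. The
second does not contain $f$, for reasons of degree, so it equals $J$. Thus
$I \subset (J:f) \subset \fm$, and $(J:f) = I$ by the maximality of $I$.

(b) If $J$ is homogeneous, apply (a) to a maximal chain of stable homogeneous
ideals from $J$ to $A$. In general, the top degree forms of the elements of $J$
span a homogeneous ideal of the same codimension. This ideal is stable: if $h$
is the top degree form of $f$, then $\partial_s h$ is either zero or the top
degree form of $\partial_s f$.

(c) Let $I'$ be the ideal of generalized invariants of $G_x^{\circ}$. Since
$g \partial_s g^{-1}$ is a scalar multiple of $\partial_{gsg^{-1}}$, the group
$G_x$ preserves $I'$. Let $I_x$ be the translate of $I'$ supported at $x$.
Translation by $x$ commutes with $G_x$, and with $\partial_s$ for $s \in G_x$,
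so these preserve $I_x$. For $y = gx$ we may therefore set $I_y := g I_x$.
The ideal $J := \bigcap_{y \in Gx} I_y$ is preserved by $G$ and has codimension
$[G:G_x] \, \delta(G_x^{\circ})$.

By (b) it is enough to check that $\partial_s f \in I_y$ for all $f \in J$,
all $s$ and all $y \in Gx$. If $s$ fixes $y$, then $\partial_s$ preserves $I_y$.
If not, then $\alpha_s(y) \ne 0$, so $\alpha_s$ is invertible modulo $I_y$,
while $\alpha_s \partial_s f = f - sf \in J \subset I_y$.
\end{proof}

Part (a) of the next proposition is the theorem of Kac and Peterson~\cite{KP};
we include its short proof. Part (c) will take the place of Steinberg's fixed
point theorem~\cite{St}, which says that $H = H^{\circ}$ when $\ell = 0$.

\begin{prop} \label{prop.gen}
Let $p \ne \ell$ be a prime and $P$ be a Sylow $p$-subgroup of $G$.

\smallskip
(a) $I$ is generated by a homogeneous regular sequence $f_1, \dots, f_n$.
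The degrees $d_i := \deg(f_i)$ satisfy $d_1 \cdots d_n = \delta(G)$.

\smallskip
(b) The $f_i$ can be chosen to be $P$-invariant, and
$\nu_p(d_1 \cdots d_n) = \nu_p(|G|)$.

\smallskip
(c) If $H \subset G$ is the pointwise stabilizer of a subspace of $V$, then
$[H:H^{\circ}]$ is prime to $p$.
\end{prop}

The $d_i$ are the degrees occurring in $I/\fm I$, so they depend only on
$G \subset \GL(V)$. They are the generalized degrees of
Theorem~\ref{thm.local}.

\begin{proof}
(a) By Lemma~\ref{lem.stable}(a), the $A/I$-module $I/I^2$ is an iterated
extension of copies of $A/I$. Hence it is free. By a theorem of
Vasconcelos~\cite{Vas}, a proper ideal $\mathfrak a$ of finite projective
dimension in a Noetherian local ring $R$ is generated by a regular sequence if
$\mathfrak a/\mathfrak a^2$ is free over $R/\mathfrak a$. Applying this in
$A_{\fm}$, we get $\dim_k(I/\fm I) = n$, and (a) follows.

(b) For $f \in I$ we have $f - sf = \alpha_s \partial_s f \in \fm I$. So $G$
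acts trivially on $I/\fm I$, and the averages of $f_1, \dots, f_n$ over $P$
still generate $I$. With this choice, $k(V)^P$ is an intermediate field of the
extension $k(V)/k(f_1, \dots, f_n)$, which has degree $d_1 \cdots d_n$. Hence
$|P|$ divides $\delta(G)$. On the other hand, $\delta(G)$ divides $|G|$, by
Lemma~\ref{lem.stable}(c) applied to a point with trivial stabilizer.

(c) We have $H = G_x$ for a general point $x$ of the subspace. Part (b), for
$G$ and for $H^{\circ}$, turns Lemma~\ref{lem.stable}(c) into
$\nu_p(|G|) \leqslant \nu_p([G:H]) + \nu_p(|H^{\circ}|)$. This says that
$\nu_p([H:H^{\circ}]) = 0$.
\end{proof}

\section{Proof of Theorem~\ref{thm.local}: cones of degree prime to $p$}
\label{sect.cones}

We continue to assume that $k$ is algebraically closed, and fix a prime
$p \ne \ell$. By a \emph{cone} in a vector space we mean the affine cone over a
non-empty irreducible projective variety. Its \emph{degree} is the degree of
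that variety. For $G$ as in Section~\ref{sect.gen}, let $b(p)$ be the number of
generalized degrees divisible by $p$.

\begin{prop} \label{prop.lower}
Let $G \subset \GL(V)$ be a finite group generated by pseudo-reflections, with
Sylow $p$-subgroup $P$. Suppose $P$ preserves a cone $Z \subset V$ of degree
prime to $p$ and acts faithfully on it. Then $\dim(Z) \geqslant b(p)$.
\end{prop}

\begin{proof}
Set $e = \dim(Z)$. For a graded module $M$ of dimension $\leqslant e$ with
Hilbert series $H_M(t)$, put $\mult(M) := \lim_{t \to 1} (1-t)^e H_M(t)$. Thus
$\mult(k[Z]) = \deg(Z)$.

Choose $P$-invariant $f_1, \dots, f_n$ as in Proposition~\ref{prop.gen}, and let
$B$ be the image of the polynomial ring $k[f_1, \dots, f_n]$ in $k[Z]$. Then
$k[Z]$ is a finite $B$-module, say of rank $\rho$, and
$\deg(Z) = \rho \cdot \mult(B)$. Since $P$ acts faithfully on $k(Z)$ and
trivially on $B$, its order divides $\rho$.

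Passing to an initial ideal, we see that $B$ has the Hilbert series of a
quotient of $k[f_1, \dots, f_n]$ by a monomial ideal. Such a quotient has a
finite filtration whose factors are shifts of rings $k[f_i : i \in S]$ with
$|S| \leqslant e$. Consequently $\deg(Z)$ is a sum of terms
\[ \rho \Big/ \prod_{i \in S} d_i \, , \qquad |S| = e \, . \]
If $e < b(p)$, then each $S$ omits an index $i$ with $p \mid d_i$. By
Proposition~\ref{prop.gen}(b),
$\nu_p(\prod_{i \in S} d_i) < \nu_p(|P|) \leqslant \nu_p(\rho)$. So $p$ divides
$\deg(Z)$, contrary to our assumption.
\end{proof}

To construct cones of degree prime to $p$ we need an elementary congruence.

\begin{lem} \label{lem.poly}
Let $N$ be a power of $p$ and $\Phi \colon \bbZ \to \bbZ$ be a polynomial
function of degree $\leqslant j$. Suppose $N$ divides $\Phi(m)$ whenever $m$ is
prime to $p$. If the $j$th finite difference $c$ of $\Phi$ is prime to $p$,
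then $N$ divides $j+1$.
\end{lem}

\begin{proof}
Write $F(t) := \sum_{m \geqslant 0} \Phi(m) t^m = h(t)/(1-t)^{j+1}$, where
$h \in \bbZ[t]$ and $h(1) = c$. Let $\omega$ be a complex primitive $p$th root
of unity and let $R = \bbZ[\omega]/(N(1-\omega))$. The order of $R$ is a power
of $p$, so $c$ is a unit in $R$. Our hypothesis gives $F(t) = F(\omega t)$ in
$R[[t]]$. Hence
\[ h(t)(1 - \omega t)^{j+1} = h(\omega t)(1-t)^{j+1} \quad \text{in $R[t]$.} \]
Since $h(1)$ is a unit, $h(t)$ is invertible modulo $(t-1)^{j+1}$. So
$(t-1)^{j+1}$ divides $(t - \omega^{-1})^{j+1}$. These polynomials are monic of
the same degree, hence equal. Comparing the coefficients of $t^j$, we find that
$N(1-\omega)$ divides $(j+1)(1-\omega^{-1})$ in $\bbZ[\omega]$. Thus $N$ divides
$j+1$.
\end{proof}

The next proposition is modelled on Karpenko's theorem that cycles of positive
codimension on the Severi--Brauer variety of a division algebra of $p$-power
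degree have degree divisible by $p$; see~\cite{Kar} and~\cite[Section 2]{KM}.

\begin{prop} \label{prop.cone}
Let $P$ be a non-trivial finite $p$-group with a faithful irreducible
representation $V'$. Then $V'$ contains a cone of dimension $\rdim(P)$ and
degree prime to $p$, which is preserved by $P$ and on which $P$ acts
faithfully.
\end{prop}

\begin{proof}
The centre of $P$ is cyclic. Let $C$ be its subgroup of order $p$. Every
non-trivial normal subgroup of $P$ contains $C$, so an action of $P$ is
faithful as soon as $C$ acts non-trivially. Let $W$ be a faithful
representation of dimension $N = \rdim(P)$. Then $W$ is irreducible, and $C$
acts on it through a non-trivial character $\eta$. The dimensions of
irreducible representations of $P$ are powers of $p$. By the minimality of $N$,
we obtain the following.

\smallskip \noindent
$(*)$ \emph{If $C$ acts on a representation of $P$ through a non-trivial
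character, then the dimension of this representation is divisible by $N$.}

\smallskip
Choose $w \in W$ with trivial stabilizer, $0 \ne v \in V'$, and $h \in k[W]$
which is $1$ at $w$ and $0$ on the rest of the orbit of $w$. The polynomial map
$x \mapsto \sum_{g \in P} h(g^{-1}x) \, gv$ is equivariant and sends $w$ to $v$.
Let $\phi \colon W \to V'$ be one of its non-zero homogeneous components, say
of degree $u$. Then $C$ acts on $V'$ through $\eta^u$, so $u$ is prime to $p$.

Let $X \subset \bbP(W) \times \bbP(V')$ be the closure of the graph of the
rational map defined by $\phi$. It is an irreducible projective $P$-variety of
dimension $N-1$ on which $C$ acts trivially. Let $\calH$ and $\calL$ be the
pull-backs of $\calO(1)$ from the first and the second factor, and let
$\calM = \calL \otimes \calH^{-u}$. These line bundles are $P$-linearized.
The group $C$ acts on $\calH$ through $\eta^{-1}$ and on $\calM$ trivially.
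Applying $(*)$ to the cohomology groups, we see that $N$ divides the Euler
characteristic
\[ \chi(m,m') := \chi(X, \calH^{m} \otimes \calM^{m'}) \]
whenever $m$ is prime to $p$.

By Snapper's theorem, $\chi(m,m')$ is a polynomial of total degree
$\leqslant N-1$. Its mixed finite difference of order $j$ in $m$ and $N-1-j$ in
$m'$ is the intersection number $(\calH^j \cdot \calM^{N-1-j})$;
see~\cite[Chapter I]{Kl}. Apply Lemma~\ref{lem.poly} to the function $\Phi(m)$
obtained by taking the difference of order $N-1-j$ in $m'$ at $m' = 0$.
It shows that $p$ divides $(\calH^j \cdot \calM^{N-1-j})$ for
$0 \leqslant j < N-1$. Since $X \to \bbP(W)$ is birational,
\[ (\calL^{N-1}) \equiv u^{N-1} (\calH^{N-1}) = u^{N-1} \not\equiv 0 \pmod p \, . \]
By the projection formula, the image of $X$ in $\bbP(V')$ has dimension $N-1$
and degree prime to $p$. The cone over it is preserved by $P$. The action on
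this cone is faithful, because $C$ acts by non-trivial scalars.
\end{proof}

\section{Conclusion of the proof of Theorem~\ref{thm.local}}
\label{sect.conclusion}

Let $P$ be a Sylow $p$-subgroup of $G$. If $P$ is trivial, then all three
numbers in the theorem are $0$; for the third, use
Proposition~\ref{prop.gen}(b). So assume $P \ne \{1\}$. By~\eqref{e.km} we may
also assume that $\zeta_p \in k$.

The upper bound is proved as in \cite[Lemma 2.1]{DR}. Let $C$ be the
$p$-torsion subgroup of the centre of $P$. A representation of $P$ is faithful
if and only if its restriction to $C$ is. Choose a faithful
$P$-subrepresentation $V' \subset V$ which is minimal under inclusion, and
write it as a sum of irreducibles,
\[ V' = V_1 \oplus \dots \oplus V_r \, . \]
The group $C$ acts on each $V_i$ through a character. By minimality, these $r$
characters form an $\bbF_p$-basis of the character group of $C$. So there are
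$c_1, \dots, c_r \in C$ such that $c_i$ acts as $\zeta_p$ on $V_i$ and trivially
on $V_j$ for $j \ne i$. Their product acts on $V'$ as $\zeta_p$. Therefore
\begin{equation} \label{e.upper}
\ed(G;p) = \rdim(P) \leqslant \dim(V') \leqslant a(p) \, .
\end{equation}

Since $\ed(G;p)$ does not increase with $k$, it remains to prove that
\[ a(p) \leqslant b(p) \quad \text{and} \quad b(p) \leqslant \rdim(P) \]
when $k$ is algebraically closed. We assume this from now on, and choose $V'$
over this field.

For the first inequality, take $g \in G$ with $\dim V(g,\zeta_p) = a(p)$.
Replacing $g$ by a conjugate of its $p$-part, we may assume $g \in P$. Choose
$P$-invariant $f_1, \dots, f_n$ as in Proposition~\ref{prop.gen}. For
$v \in V(g,\zeta_p)$ we have $f_i(v) = f_i(gv) = \zeta_p^{d_i} f_i(v)$. So $f_i$
vanishes on $V(g,\zeta_p)$ unless $p \mid d_i$. The other $b(p)$ polynomials
have no common zero in $V(g,\zeta_p)$ except the origin. Hence
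$a(p) \leqslant b(p)$.

We prove the second inequality, and with it the theorem, by induction on $|G|$.

\smallskip
Case 1: $r = 1$. Proposition~\ref{prop.cone} gives a cone
$Z \subset V' \subset V$ of dimension $\rdim(P)$ to which
Proposition~\ref{prop.lower} applies. Thus $\rdim(P) \geqslant b(p)$.

\smallskip
Case 2: $r \geqslant 2$. Here we pass to pointwise stabilizers, as
in \cite[Proposition 3.1(d)]{DR}. Let $H_i \subset G$ be the pointwise
stabilizer of $\bigoplus_{j \ne i} V_j$. It is a proper subgroup of $G$, since
it does not contain $c_j$ for $j \ne i$. It is normalized by $P$, so
$P_i := P \cap H_i$ is a Sylow $p$-subgroup of $H_i$. By
Proposition~\ref{prop.gen}(c), $P_i$ lies in the normal subgroup $H_i^{\circ}$
and is a Sylow $p$-subgroup there. As $c_i \in P_i$, the induction assumption
for $H_i^{\circ}$ gives
\[ \rdim(P_i) = a_{H_i^{\circ}}(p) \geqslant \dim(V_i) \, . \]
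The group $P$ acts faithfully on $V'$, and $P_i$ acts trivially on every
summand other than $V_i$. So $P$ contains the direct product
$P_1 \times \dots \times P_r$. For $p$-groups, $\rdim$ is additive on direct
products \cite[Theorems 4.1 and 5.1]{KM}. Hence
\[ \rdim(P) \geqslant \sum_{i=1}^r \rdim(P_i) \geqslant \dim(V') \geqslant b(p) \, , \]
where the last inequality is Proposition~\ref{prop.lower} for the cone
$Z = V'$ of degree $1$. This completes the proof of Theorem~\ref{thm.local}.
\qed

\begin{remark}
All inequalities in~\eqref{e.upper} are now known to be equalities. Thus, if
$\zeta_p \in k$, every minimal faithful $P$-subrepresentation of $V$ has
dimension $\rdim(P)$. This extends \cite[Corollary 5.1]{DR} to groups of order
divisible by $\ell$.
\end{remark}

\section{Proof of Theorem~\ref{thm.poset}} \label{sect.poset}

We may assume that $k$ is algebraically closed. Write $\calS = \calS_\ell(G)$,
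and fix a compression $V \dashrightarrow Y$ with $\dim(Y) = d = \ed(G)$. We will
factor an isomorphism on the homology of $|\calS|$ through the homology of a
complex of dimension $\leqslant d-1$.

A point $t \in |\calS|$ has barycentric coordinates $(t_U)_{U \in \calS}$, and
the $U$ with $t_U > 0$ form a chain. Let $\lambda(t)$ be the smallest member of
this chain and $\mu(t)$ the largest. We give every finite poset the topology
whose open sets are the upward closed subsets. By a theorem of
McCord~\cite{McC}, the map $\mu \colon |\calS| \to \calS$ is a weak homotopy
equivalence, and the same holds for any finite poset in place of $\calS$.
Two continuous maps $\beta \leqslant \gamma$ from a topological space to a finite
poset are homotopic: use $\gamma$ at all times $< 1$ and $\beta$ at time $1$.

\begin{lem} \label{lem.model}
We may choose $Y$ to be projective, with a regular $G$-action, in such a way
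that the stabilizer of each $y \in Y(k)$ has a unique Sylow $\ell$-subgroup.
\end{lem}

\begin{proof}
Let $Y_0$ be any projective model of $k(Y)$. The translates of
$Y \dashrightarrow Y_0$ define an equivariant rational map
$Y \dashrightarrow \prod_{g \in G} Y_0$, where $G$ permutes the factors. It is
birational onto its image. By Galois descent, $V \otimes k(Y)$ has a
$k(Y)$-basis of $G$-invariant vectors. This basis gives an equivariant rational
map from $Y$ to the variety $\operatorname{Fl}(V)$ of complete flags in $V$.
Replace $Y$ by the closure of its image in
$\operatorname{Fl}(V) \times \prod_{g \in G} Y_0$. Each stabilizer is now a
group of triangular matrices, and its unipotent elements form its only Sylow
$\ell$-subgroup.
\end{proof}

\begin{lem} \label{lem.norms}
There are non-archimedean absolute values $|\cdot|_t$ on $k(V)$, trivial on $k$
and indexed by $t \in |\calS|$, such that for every $f \in k(V)^*$,

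\smallskip
(a) the function $t \mapsto |f|_t$ is continuous, and

\smallskip
(b) $|gf - f|_t < |f|_t$ for all $g \in \lambda(t)$.
\end{lem}

\begin{proof}
For $U \in \calS$ the augmentation ideal $J_U \subset k[U]$ of the group algebra
is nilpotent. For a non-zero linear form $x \in V^*$ put $\|x\|_U = 2^j$, where
$j$ is least such that $J_U^j x = 0$, and put $\|0\|_U = 0$. This is an
ultrametric norm on $V^*$ over the trivially valued field $k$, and
$\|gx - x\|_U \leqslant \frac12 \|x\|_U$ for $g \in U$. Hence
\[ \|x\|_t := \max_{U \in \calS} \; t_U \|x\|_U \]
is also an ultrametric norm, and
\begin{equation} \label{e.contract}
\|gx - x\|_t \leqslant \tfrac12 \|x\|_t \quad \text{for $g \in \lambda(t)$.}
\end{equation}
The balls of $\|\cdot\|_t$ about $0$ form a flag of subspaces. Choose a basis
$x_1, \dots, x_n$ of $V^*$ adapted to this flag. Give the monomial
$\prod x_i^{e_i}$ the value $\prod \|x_i\|_t^{e_i}$, and let $|f|_t$ be the
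largest value of a monomial occurring in $f \in k[V]$. This defines an absolute
value on $k(V)$ which agrees with $\|\cdot\|_t$ on $V^*$.

(a) Only finitely many tuples $(\|x\|_U)_{U \in \calS}$ occur as $x$ varies.
So, given $c > 1$, for all $t'$ close to $t$ we have
$c^{-1}\|x\|_t \leqslant \|x\|_{t'} \leqslant c\|x\|_t$ for all $x \in V^*$. Expand
a polynomial $f$ of degree $e$ in the basis chosen for $t$, and then in the
basis chosen for $t'$. This gives
$c^{-e}|f|_t \leqslant |f|_{t'} \leqslant c^e |f|_t$, and (a) follows.

(b) The elements $f \in k(V)^*$ with $|gf/f - 1|_t < 1$ form a multiplicative
group. By~\eqref{e.contract} it contains $x_1, \dots, x_n$, hence all monomials.
By the definition of $|\cdot|_t$ it then contains all non-zero polynomials, so
it is all of $k(V)^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.poset}]
Choose $Y$ as in Lemma~\ref{lem.model}. Consider the irreducible components of
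the fixed loci $Y^g$, where $g \ne 1$ has $\ell$-power order. Let $\calZ$ be the
smallest family of irreducible closed subsets of $Y$ which contains these and
is closed under taking irreducible components of intersections. It is finite,
by descending induction on dimension. Order $\calZ$ by \emph{reverse}
inclusion. Its members are proper subvarieties of $Y$, so
$\dim |\calZ| \leqslant d-1$.

For $Z \in \calZ$ let $R(Z)$ be the set of elements of $\ell$-power order that
fix $Z$ pointwise. By Lemma~\ref{lem.model} it is a subgroup, and it is
non-trivial. The map $R \colon \calZ \to \calS$ preserves order, so it is
continuous.

For $t \in |\calS|$ let $\calO_t$ be the valuation ring of $|\cdot|_t$ in the
subfield $k(Y) \subset k(V)$. Since $Y$ is projective, the inclusion of the
generic point extends uniquely to a morphism $\Spec(\calO_t) \to Y$. Let $y(t)$
be the image of the closed point. By Lemma~\ref{lem.norms}(b), the group
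$\lambda(t)$ preserves $\calO_t$ and acts trivially on its residue field. Hence
$y(t) \in Y^g$ for all $g \in \lambda(t)$. By the construction of $\calZ$, among
its members containing $y(t)$ there is one, $z(t)$, contained in all the
others. It satisfies
\begin{equation} \label{e.inertia}
\lambda(t) \subset R(z(t)) \, .
\end{equation}

We claim that $z \colon |\calS| \to \calZ$ is continuous. It suffices to show
that $\{ t \mid y(t) \in Z \}$ is open for every closed $Z \subset Y$. Embed $Y$
in a projective space, and write its generic point as $(y_0 : \dots : y_m)$ with
$y_i \in k(Y)$. Let $Z$ be cut out by finitely many forms $F_j$. Then
$y(t) \in Z$ if and only if
\[ |F_j(y_0, \dots, y_m)|_t < \max_i \, |y_i|_t^{\deg(F_j)}
\quad \text{for all $j$.} \]
This condition is open by Lemma~\ref{lem.norms}(a), proving the claim.

By~\eqref{e.inertia} the group $\beta(t) := R(z(t)) \cap \mu(t)$ is non-trivial.
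The map $\beta \colon |\calS| \to \calS$ is continuous, because
$\{ t \mid U \subset \beta(t) \}$ is an intersection of two open sets for each
$U \in \calS$. Since $\beta \leqslant R \circ z$ and $\beta \leqslant \mu$, the
maps $R \circ z$ and $\mu$ are homotopic. So the isomorphism induced by $\mu$ on
$\widetilde H_i(-;\Lambda)$ factors through
$\widetilde H_i(\calZ;\Lambda) \simeq \widetilde H_i(|\calZ|;\Lambda)$.
The last group must be non-zero. Therefore $i \leqslant d-1$, as desired.
\end{proof}

\section{Examples in characteristic two} \label{sect.two}

In this section $\ell = 2$ and homology has coefficients in $\bbF_2$. We use
three facts from \cite[Sections 2 and 3]{Quillen}.

\smallskip
(Q1) $|\calS_2(G)|$ is homotopy equivalent to $|\calA_2(G)|$, where
$\calA_2(G)$ is the poset of non-trivial elementary abelian $2$-subgroups.

\smallskip
(Q2) $|\calS_2(G_1 \times G_2)|$ is homotopy equivalent to the join of
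$|\calS_2(G_1)|$ and $|\calS_2(G_2)|$.

\smallskip
(Q3) $|\calS_2(\SL_n(2))|$ is homotopy equivalent to the Tits building, and so
to a non-empty wedge of spheres of dimension $n-2$.

\begin{cor} \label{cor.sl}
$\ed(\SL_n(2)) = n-1$ for every $n \geqslant 2$.
\end{cor}

\begin{proof}
The map $k^n \dashrightarrow \bbP^{n-1}$ is a compression. The lower bound
follows from Theorem~\ref{thm.poset} and (Q3).
\end{proof}

For odd $p$, the eigenvalues $\zeta_p$ and $\zeta_p^2$ of a matrix over $\bbF_2$
have the same multiplicity. Hence $\ed(\SL_n(2);p) = a(p) \leqslant n/2$, as
stated in the Introduction.

\begin{example} \label{ex.sym}
For $m \geqslant 1$ we have $\widetilde H_{m-1}(|\calS_2(\Sym_{2m+1})|) \ne 0$, so
$\ed(\Sym_{2m+1}) \geqslant m$ in characteristic $2$.
\end{example}

\begin{proof}
An elementary abelian $2$-group acts on an orbit of size $2^j$ through a
quotient of rank $j \leqslant 2^{j-1}$. So the $2$-rank of $\Sym_{2m+1}$ is $m$,
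and $|\calA_2(\Sym_{2m+1})|$ has dimension $m-1$. Consider the simplicial
complex whose simplices are the sets of disjoint transpositions $(i \; j)$ with
$i \leqslant m < j$. Each such set of size $m-1$ lies in exactly two of size $m$.
Thus the sum of all $(m-1)$-simplices is a non-zero cycle. The barycentric
subdivision of this complex embeds in $|\calA_2(\Sym_{2m+1})|$, where a
non-zero cycle of top dimension cannot be a boundary. Now apply (Q1) and
Theorem~\ref{thm.poset}.
\end{proof}

\begin{prop} \label{prop.even}
Let $q$ be a power of $2$, let $n \geqslant 4$ be even, and suppose
$\bbF_q \subset k$. Then
\[ n/2 \leqslant \ed(\Orth_n^{\pm}(q)) \leqslant n-2 \quad \text{and} \quad
n/2 \leqslant \ed(\Sp_n(q)) \leqslant n-1 \, . \]
In particular, $\ed(\Orth_4^{\pm}(q)) = 2$.
\end{prop}

\begin{proof}
Essential dimension does not increase on passing to a subgroup, and
$\Orth_n^{\pm}(q) \subset \Sp_n(q)$. So it suffices to prove the lower bound for
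the orthogonal groups. If $q > 2$, split the quadratic space into planes. This
gives a subgroup which is a product of $n/2$ dihedral groups of order
$2(q \pm 1)$. For each factor, $|\calS_2|$ is a discrete set of at least three
points. If $q = 2$, use $\Orth_2^-(2) \simeq \Sym_3$ and
$\Orth_4^-(2) \simeq \Sym_5$. One of the two groups $\Orth_n^{\pm}(2)$ contains
$\Sym_3^{n/2}$, and the other contains $\Sym_3^{n/2-2} \times \Sym_5$. By (Q2)
and Example~\ref{ex.sym}, each of these subgroups has
$\widetilde H_{n/2-1}(|\calS_2|) \ne 0$. Theorem~\ref{thm.poset} now gives the
lower bound.

The group $\Sp_n(q)$ contains no scalars other than $1$, so it acts faithfully
on $\bbP^{n-1}$. This gives the upper bound $n-1$.

Finally, let $Q$ be the quadratic form over $\bbF_q$ defining
$G = \Orth_n^{\pm}(q)$, and let $B$ be its polar form. Let $F \colon V \to V$
raise each coordinate to the $q$th power. It commutes with $G$. Define
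equivariant polynomial maps by
\[ w = B(v,F^2v) \, Fv + B(v,Fv) \, F^2v \, , \qquad
\phi(v) = Q(w)^{q/2} \, Fv + Q(v)^{q/2} \, Fw \, . \]
Then $B(v,w) = 0$, so $B(Fv,Fw) = 0$ and
$Q(\phi(v)) = 2 \, Q(v)^q Q(w)^q = 0$. For general $v$ the vectors $Fv$, $F^2v$,
$F^3v$ are linearly independent, and the coefficient of $F^3v$ in $\phi(v)$ is
$Q(v)^{q/2} B(v,Fv)^q \ne 0$. Thus $\phi$ induces an equivariant rational map
from $V$ to the quadric $Q = 0$ in $\bbP^{n-1}$. The closure $Y$ of its image
has dimension $\leqslant n-2$. If $g \in G$ acts trivially on $Y$, then $Y$, being
geometrically irreducible, lies in the projectivization of one eigenspace of
$g$. As $V$ is an absolutely irreducible representation, $Y$ spans
$\bbP^{n-1}$. So $g$ is a scalar, and $g = 1$. Hence $V \dashrightarrow Y$ is a
compression.
\end{proof}

\section{Proof of Theorem~\ref{thm.absolute}}

If $s \in G$ is a pseudo-reflection, the division algebra $\End_G(V)$ acts on
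the line $(s-1)V$, and so equals $k$. Thus $V$ is absolutely irreducible and
the centre of $G$ consists of scalars. If a prime $p$ divides the order of the
centre, then $p \ne \ell$ and $a(p) = n$. Theorem~\ref{thm.local} gives
$n = \ed(G;p) \leqslant \ed(G) \leqslant n$. This proves part (a).

Assume from now on that the centre is trivial. Then
$V \dashrightarrow \bbP(V)$ is a compression, so $\ed(G) \leqslant n-1$. For
$n \leqslant 2$ equality is clear. For $\ell = 0$ the theorem is a restatement of
\cite[Theorem 1.3]{DR}. So let $n \geqslant 3$ and $\ell > 0$.

Here we do use a classification, due to W.~Kantor~\cite{Kan},
A.~Wagner~\cite{Wag}, and A.~E.~Zalesski\u{\i} and
V.~N.~Sere\v{z}kin~\cite{ZS}; see the account by G.~Kemper and
G.~Malle~\cite{KeM}. It shows that a finite irreducible pseudo-reflection
subgroup of $\GL_n(\bar k)$, $n \geqslant 3$, either has non-trivial centre, or is
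a symmetric group, or is conjugate to one of the following.

\smallskip
(I) A monomial group $G(m,e,n)$, with $m > 1$ prime to $\ell$.

\smallskip
(II) A group between $\SL_n(q)$ and $\GL_n(q)$, or between $\SU_n(q)$ and
$\GU_n(q)$.

\smallskip
(III) $\Sp_n(q)$; or $\Orth_n^{\pm}(q)$ with $n$ and $q$ even.

\smallskip
(IV) A subgroup of the orthogonal group of a non-degenerate quadratic form $Q$
over $\bbF_q$, $q$ odd, which contains the kernel $\Omega(Q)$ of the spinor norm
on $\operatorname{SO}(Q)$.

\smallskip
(V) The image of one of the Shephard--Todd groups $\ST_{23}, \dots, \ST_{37}$,
acting on a composition factor of the reduction modulo $\ell$ of its reflection
representation.

\smallskip \noindent
By Theorem~\ref{thm.local}, we have $\ed(G) = n-1$ as soon as
\begin{equation} \label{e.goal}
a(p) \geqslant n-1 \quad \text{for some prime $p \ne \ell$.}
\end{equation}

Cases I and II: The group $\SL_n(2) = \GL_n(2)$ is covered by
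Corollary~\ref{cor.sl}. For any other group, let $p$ be a prime divisor of $m$,
$q-1$ or $q+1$ in the monomial, linear or unitary case, respectively. In a
suitable basis $G$ contains $\diag(\zeta_p, \dots, \zeta_p, \zeta_p^{1-n})$, so
\eqref{e.goal} holds.

\smallskip
Case III: For odd $q$ the group $\Sp_n(q)$ has non-trivial centre. For even $q$
our hypotheses leave only $G = \Orth_4^{\pm}(q)$. With $Q$ and $B$ as in
Section~\ref{sect.two}, the product of the transvections in non-singular
vectors $u$ and $w$ has trace $B(u,w)^2/(Q(u)Q(w))$. These traces take every
value in $\bbF_q^*$, so $\bbF_q \subset k$. Now $\ed(G) = 2$ by
Proposition~\ref{prop.even}.

\smallskip
Case IV: Every pseudo-reflection preserving $Q$ is the reflection in a vector
$u$ with $Q(u) \ne 0$. Choose one in $G$. Since $G \supset \Omega(Q)$, it
contains the reflection in every vector $w$ with $Q(w) = Q(u)$. A non-degenerate
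form of dimension $\geqslant 2$ over $\bbF_q$ represents all of $\bbF_q^*$, so we
can find $n-1$ pairwise orthogonal such vectors. The product of the
corresponding reflections gives~\eqref{e.goal} with $p = 2$.

\smallskip
Case V: The centre of the complex group must be an $\ell$-group, since it would
otherwise contribute a non-trivial scalar to $G$. This rules out $\ST_{26}$,
$\ST_{27}$, $\ST_{32}$ and $\ST_{34}$, whose centres have order $6$. The centre
of $\ST_{25}$ has order $3$, that of $\ST_{35} = W({\bf E_6})$ is trivial, and the
remaining centres have order $2$ or $4$.

Suppose $\ell = 2$. The reductions of $\ST_{23}$ and $\ST_{28}$ have no
composition factor of dimension $\geqslant 3$. The other groups have the
following images (cf.~\cite{KeM}), all of which belong to Case II or III.
\[ \begin{array}{c|c||c|c}
\ST_{24} & \SL_3(2) & \ST_{33} & \SU_4(2) \\
\ST_{29} & \Orth_4^-(2) & \ST_{35} & \Orth_6^-(2) \\
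\ST_{30} & \Orth_4^+(4) & \ST_{36} & \Sp_6(2) \\
\ST_{31} & \Sp_4(2) & \ST_{37} & \Orth_8^+(2)
\end{array} \]

Suppose $\ell$ is odd. The group $\ST_{25}$ contains an involution with
eigenvalues $-1$, $-1$, $1$, so \eqref{e.goal} holds on any composition factor.
This leaves $W({\bf E_6})$. The product of the reflections in four pairwise
orthogonal roots has a $4$-dimensional $(-1)$-eigenspace. If $\ell = 3$, the
composition factors are the trivial one and one of dimension $n = 5$, so
\eqref{e.goal} holds again. If $\ell \geqslant 5$, then $n = 6$,
$G = W({\bf E_6})$ and $\ed(G) \geqslant a(2) \geqslant 4$. The opposite inequality is
\cite[Lemma 6.1]{DR}, which constructs a $4$-dimensional compression for
$W({\bf E_6})$ over every field of characteristic $\ne 2, 3$. This completes the
proof of Theorem~\ref{thm.absolute}.
\qed

\end{document}
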